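\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\SG}{\mathfrak S}
\newcommand{\K}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\He}{H_n(0)}
\newcommand{\Ti}{\mathcal T}
\DeclareMathOperator{\ninv}{ninv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\cl}{cl}

\title[Cyclic shift classes and centers of 0-Hecke algebras]{Cyclic Shift Classes and Centers of 0-Hecke Algebras in Type A}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He's basis of the center of the 0-Hecke algebra of $\SG_n$ consists of sums over Bruhat order ideals. Each ideal is generated by a cyclic shift class of permutations of maximal length in their conjugacy class. K\"onig indexed these classes by maximal compositions and described those whose odd parts form a hook.

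We describe all classes by means of a labeling of the cycle notation. We deduce a summation formula for their cardinalities, a rational generating series for each fixed number of odd parts, and explicit values for two odd parts. We then determine the order ideals themselves, in terms of min-plus traces of a matrix attached to a permutation. This makes every coefficient of He's basis explicit in type $A$.
\end{abstract}

\maketitle

\section{Introduction}

The 0-Hecke algebra $\He$ is the specialization at $q=0$ of the Iwahori--Hecke algebra of the symmetric group $\SG_n$. Its representation theory goes back to Norton \cite{Nor}. In contrast to the group algebra, its center $Z(\He)$ has in general a larger dimension than the number of conjugacy classes. Brichard computed this dimension with a calculus of curves on the M\"obius band \cite{Bri}.

He constructed a basis of the center for every finite Coxeter group \cite{He}. One takes the elements of maximal length in their conjugacy class and divides them into the cyclic shift classes of Geck and Pfeiffer \cite{GP}. Each class $\Sigma$ generates an order ideal in Bruhat order, and the basis element $T_{\le\Sigma}$ is the sum over this ideal. To write the basis down, one therefore has to know the classes and then their ideals.

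Using Kim's elements in stair form and work of Geck, Kim and Pfeiffer \cite{GKP}, K\"onig showed that the classes of $\SG_n$ can be indexed as $\Sigma_\alpha$, where $\alpha$ is a \emph{maximal} composition: a sequence of even parts followed by a partition $\lambda$ with odd parts \cite{Kon}. He reduced the description of $\Sigma_\alpha$ to that of $\Sigma_\lambda$, and he described and counted $\Sigma_\lambda$ when $\lambda$ is a hook. All other $\lambda$, starting with $(3,3)$, are left open in the closing remark of \cite{Kon}. The ideals are not described there.

We first remove the restriction on $\lambda$. Begin each cycle of a permutation with its minimum and sort the cycles by their minima. Label the entries of the $i$th cycle $i,\bar i,i,\dots,\bar i,i$, where $1<2<\dots<\bar2<\bar1$. By Theorem~\ref{thm:classes}, a permutation $\sigma$ lies in $\Sigma_\lambda$ if and only if its cycles have the lengths $\lambda_1,\lambda_2,\dots$ in this order and
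\[
a<b\ \text{ and }\ \sigma(a)<\sigma(b)\quad\Longrightarrow\quad \text{$a$ has a smaller label than $b$}.
\]
This leads to a parametrization of $\Sigma_\lambda$ by words (Theorem~\ref{thm:words}) and to a construction that produces each of its elements exactly once (Theorem~\ref{thm:insert}). For a fixed number of parts, the numbers $|\Sigma_\lambda|$ are coefficients of a rational series (Theorem~\ref{thm:rational}). For two parts we compute them (Theorem~\ref{thm:two}).

We then determine the ideals. To $x\in\SG_n$ we attach a matrix $E_x$, which is a variant of its rank matrix. Let $\mu_d(x)$ be the trace of the $d$th power of $E_x$ in the min-plus semiring. Theorem~\ref{thm:ideal} states that $T_x$ occurs in $T_{\le\Sigma_\alpha}$ if and only if
\[
\mu_d(x)\ge\sum_i\min(d,\lambda_i)\qquad\text{for all odd }d\le n
\]
and $x$ interchanges $\{1,\dots,a\}$ with $\{n-a+1,\dots,n\}$, for $1\le a\le n/2$, only when $2a$ is a partial sum of the even parts of $\alpha$. As a special case, the classes $\Sigma_\lambda$ are ordered by dominance of the partitions $\lambda$. This case is due to Adams, He and Nie \cite{AHN}.

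Several of our tools have predecessors. Counting crossings along pairs of strands is Brichard's method, and the maximal length in a conjugacy class is known from \cite{GKP}. Min-plus products of rank matrices realize the 0-Hecke monoid by a theorem of Tiskin \cite{Tis}; see also \cite{Pfl}. The numbers $\mu_d$ are an analogue, for the M\"obius band, of the minimal crossing numbers that Schrijver uses as invariants of graphs on surfaces \cite{Sch}.

Section~\ref{sec:prelim} fixes notation and states the results that we quote. The classes are described in Section~\ref{sec:classes} and counted in Section~\ref{sec:count}. Section~\ref{sec:basis}, which is independent of Section~\ref{sec:count}, treats the basis of the center.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is a field, $[a,b]$ is the set of integers $c$ with $a\le c\le b$, and $[a]:=[1,a]$.

\subsection{The symmetric group}
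We compose permutations from right to left. We write $s_i$ for the simple reflection $(i,i+1)$, $\ell$ for the length function and $w_0$ for the longest element. By \cite[Theorem 2.1.5]{BB}, the Bruhat order is given by
\begin{equation}\label{eq:bruhat}
x\le w\iff |x([i])\cap[j]|\ge|w([i])\cap[j]|\quad\text{for all }i,j\in[0,n].
\end{equation}

A \emph{noninversion} of $\sigma\in\SG_n$ is a pair $(a,b)$ with $a<b$ and $\sigma(a)<\sigma(b)$. Their number is $\ninv(\sigma)=\binom n2-\ell(\sigma)$. Fixed points count as cycles, and we call a cycle \emph{odd} or \emph{even} according to its length. We often identify a cycle with its set of entries. For distinct cycles $C,C'$ of $\sigma$, let $\ninv(C)$ count the noninversions within $C$, and let $\ninv(C,C')$ count those with one entry in each cycle. If $Y$ is a union of cycles, $\sigma|_Y\in\SG_{|Y|}$ is the restriction of $\sigma$ to $Y$, with the entries renumbered in increasing order.

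In the \emph{standard form} of $\sigma$, each cycle starts with its minimum and the minima increase from left to right. The \emph{shape} of $\sigma$ is the composition formed by the cycle lengths in this order.

\subsection{Centers of 0-Hecke algebras}
The $\K$-algebra $\He$ has a basis $\{T_x\mid x\in\SG_n\}$. For a simple reflection $s$ we have $T_sT_x=T_{sx}$ if $sx>x$ and $T_sT_x=-T_x$ otherwise, and likewise on the right.

Let $(\SG_n)_{\max}$ be the set of permutations of maximal length in their conjugacy class. Let $\approx$ be the equivalence relation generated by $w\approx sws$ for all simple reflections $s$ with $\ell(sws)=\ell(w)$. For $\Sigma\in(\SG_n)_{\max}/{\approx}$, let $T_{\le\Sigma}$ be the sum of all $T_x$ such that $x\le w$ for some $w\in\Sigma$.

\begin{thm}[He \cite{He}]\label{thm:He}
The elements $T_{\le\Sigma}$ for $\Sigma\in(\SG_n)_{\max}/{\approx}$ form a basis of $Z(\He)$.
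\end{thm}

\subsection{Maximal compositions}
A composition $\alpha$ of $n$ is \emph{maximal}, written $\alpha\vDash_e n$, if
\[
\alpha=(\alpha_1,\dots,\alpha_\kappa,\lambda_1,\dots,\lambda_r)
\]
with even $\alpha_1,\dots,\alpha_\kappa$ and odd $\lambda_1\ge\dots\ge\lambda_r$. Here $\kappa$ or $r$ may be zero. We keep this notation and put $\lambda:=(\lambda_1,\dots,\lambda_r)$.

Cut the list $(\xi_1,\xi_2,\dots,\xi_n):=(1,n,2,n-1,\dots)$ into consecutive blocks whose sizes are the parts of $\alpha$. These blocks are the cycles of the \emph{element in stair form} $\sigma_\alpha$. Its $\approx$-class is denoted by $\Sigma_\alpha$. Let $X_1,\dots,X_\kappa$ be the even blocks and let $X$ be the union of the odd ones.

\begin{thm}[K\"onig {\cite[Sections 3 and 4]{Kon}}]\label{thm:Kon}\hfil
\begin{enumerate}
\item The map $\alpha\mapsto\Sigma_\alpha$ is a bijection from $\{\alpha\vDash_e n\}$ to $(\SG_n)_{\max}/{\approx}$. If $\kappa=0$, then $\Sigma_\lambda$ consists of all permutations of cycle type $\lambda$ of maximal length.
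\item We have $\sigma\in\Sigma_\alpha$ if and only if $\sigma$ stabilizes each $X_i$ with $\sigma|_{X_i}\in\Sigma_{(\alpha_i)}$, and $\sigma|_X\in\Sigma_\lambda$.
\item For even $k$, a $k$-cycle of $\SG_k$ lies in $\Sigma_{(k)}$ if and only if it is \emph{oscillating with connected intervals}. This means that its entries alternate between $[k/2]$ and $[k/2+1,k]$, and that each set $[i,k-i+1]$ is a cyclically consecutive segment of it.
\item We have $|\Sigma_{(k)}|=1$ for $k\le2$ and $|\Sigma_{(k)}|=2\cdot3^{\lfloor(k-3)/2\rfloor}$ for $k\ge3$.
\item For $k=2h+1\ge3$, the class $\Sigma_{(k,1,1)}$ consists of the $k$-cycles $\sigma$ on a set $Y=[h]\cup\{c\}\cup[h+4,k+2]$, where $c\in[h+1,h+3]$, such that $\sigma|_Y\in\Sigma_{(k)}$.
\end{enumerate}
\end{thm}

\section{Equivalence classes for arbitrary maximal compositions}\label{sec:classes}

In this section we describe $\Sigma_\alpha$ for every $\alpha\vDash_e n$. By Theorem~\ref{thm:Kon}, the task is to find the permutations with given odd cycle lengths that have the fewest noninversions.

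\subsection{Tight permutations}
We use the ordered alphabet
\[
\mathcal A_r:=\{1<2<\dots<r<\bar r<\dots<\bar2<\bar1\},
\]
on which barring is an order-reversing involution.

\begin{defi}
Let $\sigma$ have $r$ cycles, all of them odd. If $(x_0,\dots,x_{k-1})$ is the $i$th cycle of the standard form, the \emph{label} $\rho(x_t)\in\mathcal A_r$ is $i$ for even $t$ and $\bar i$ for odd $t$. We call $\sigma$ \emph{tight} if $\rho(a)<\rho(b)$ for every noninversion $(a,b)$. The set of tight permutations of shape $\beta$ is denoted by $\Ti_\beta$.
\end{defi}

Note that the restriction of a tight permutation to a union of cycles is tight.

\begin{exa}\label{exa:tight}
For $\sigma=(1,5,3)(2,4,6)$, the labels of $1,\dots,6$ are $1,2,1,\bar2,\bar1,2$. The noninversions are $(1,4)$, $(2,4)$, $(3,4)$, $(3,5)$ and $(3,6)$, so $\sigma$ is tight. The permutation $(1,3,5)(2,4,6)$ is not tight, because its noninversion $(3,4)$ has the labels $\bar1>\bar2$.
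\end{exa}

Our lower bounds all come from the following observation.

\begin{lem}\label{lem:sign}
Let $k$ be odd. Let $x_0,\dots,x_k$ and $y_0,\dots,y_k$ be real numbers with $x_0<y_0$, $x_k<y_k$ and $x_t\ne y_t$ for all $t$. Then there is a $t\in[0,k-1]$ with
\[
(y_t-x_t)(y_{t+1}-x_{t+1})>0.
\]
It is unique if and only if every such $t$ satisfies $(-1)^t(y_t-x_t)>0$.
\end{lem}

\begin{proof}
The indices in question are the sign changes of the sequence $(-1)^t(y_t-x_t)$, which starts positive and ends negative. There is exactly one sign change if and only if none goes from negative to positive.
\end{proof}

\begin{prop}\label{prop:bound}
Let $C,C'$ be odd cycles of a permutation with $\min C<\min C'$. Then
\[
\ninv(C)\ge\frac{|C|-1}2\qquad\text{and}\qquad\ninv(C,C')\ge|C'|.
\]
A permutation whose cycles are all odd is tight if and only if equality holds for all its cycles and pairs of cycles.
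\end{prop}

\begin{proof}
Call the permutation $\sigma$. Put $k:=|C|$ and $x_t:=\sigma^t(\min C)$. For $y\in C'$ or $y\in C\setminus\{x_0\}$ put $y_t:=\sigma^t(y)$. Then $y_0$ and $y_k$ are larger than $x_0=x_k$. By Lemma~\ref{lem:sign}, at least one of the pairs $\{x_t,y_t\}$ with $t\in[0,k-1]$ is a noninversion.

As $y$ runs over $C'$, the pairs $(x_t,y_t)$ run once through $C\times C'$. As $y$ runs over $C\setminus\{x_0\}$, they run once through the ordered pairs of distinct entries of $C$. This proves both inequalities.

By the same lemma, equality holds if and only if, in each noninversion $\{x_t,y_t\}$, the entry $x_t$ is the smaller one exactly when $t$ is even. Suppose that all cycles are odd and that $C$ is the $i$th cycle. The labels of $C'$ lie strictly between $i$ and $\bar i$. So for noninversions between $C$ and $C'$, the condition says that the smaller entry has the smaller label. For a noninversion within $C$, it applies to both entries and says that the smaller one has label $i$ and the larger one has label $\bar i$.
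\end{proof}

We can now describe all classes.

\begin{thm}\label{thm:classes}
Let $\alpha\vDash_e n$ and $\sigma\in\SG_n$. Then $\sigma\in\Sigma_\alpha$ if and only if
\begin{enumerate}
\item $\sigma$ has shape $\alpha$,
\item for $i\in[\kappa]$, the $i$th cycle of $\sigma$ has the set of entries $X_i$, and $\sigma|_{X_i}$ is oscillating with connected intervals,
\item the restriction of $\sigma$ to its odd cycles is tight.
\end{enumerate}
In particular, $\Sigma_\lambda=\Ti_\lambda$ for every partition $\lambda$ with odd parts.
\end{thm}

\begin{proof}
We have $\min X_1<\dots<\min X_\kappa$, and these minima are smaller than all elements of $X$. By Theorem~\ref{thm:Kon}(2) and (3), it therefore suffices to prove the last sentence.

Let $\sigma$ have cycle type $\lambda$ and shape $\beta$. Proposition~\ref{prop:bound} gives
\[
\ninv(\sigma)\ge\frac{n-r}2+\sum_i(i-1)\beta_i\ge\frac{n-r}2+\sum_i(i-1)\lambda_i.
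\]
The first inequality is an equality if and only if $\sigma$ is tight. As $\beta$ is a rearrangement of $\lambda$, the second is an equality if and only if $\beta=\lambda$. By Theorem~\ref{thm:Kon}(1), it remains to show that $\Ti_\lambda$ is not empty.

Write $\lambda_1=2h+1$. Take $C=(1,n,2,n-1,\dots,h,n-h+1,h+1)$ as the first cycle. By induction on $r$, we can place an element of $\Ti_{(\lambda_2,\dots,\lambda_r)}$ on the remaining entries. The noninversions that meet $C$ are the pairs $(h+1,b)$ with $b>h+1$. Here $h+1$ has label $1$ and $b$ does not. So the permutation is tight.
\end{proof}

\begin{cor}\label{cor:pairs}
A permutation has maximal length in its conjugacy class if and only if this is true for its restriction to every union of at most two cycles. In that case, for distinct cycles $C,C'$, the number $\ninv(C,C')$ is $\min(|C|,|C'|)$ if both are odd, and $0$ otherwise.
\end{cor}

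\begin{proof}
The stated values are lower bounds for $\ninv(C,C')$ by Proposition~\ref{prop:bound}. Also $\ninv(C)\ge\ninv(\sigma_{(|C|)})$. The elements of each $\Sigma_\alpha$ attain all these bounds simultaneously. For odd cycles this follows from Theorem~\ref{thm:classes} and Proposition~\ref{prop:bound}. An even cycle $X_i$ restricts to an element of $\Sigma_{(\alpha_i)}$. Its two halves are interchanged and enclose all later cycles, so it forms no noninversion with them.

Hence a permutation has maximal length if and only if it attains all the bounds, and each bound involves at most two cycles.
\end{proof}

\subsection{A parametrization by words}
A tight permutation can be recovered from its labels. Let $\beta=(2h_1+1,\dots,2h_r+1)$ be any composition with odd parts. Let $\mathcal W_\beta$ be the set of words in $\mathcal A_r$ with $h_i+1$ letters $i$ and $h_i$ letters $\bar i$, in which the first $i$ stands to the left of all letters $\bar i$ and, for $i<r$, of all letters $i+1$.

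For $A\in\mathcal W_\beta$, let $\pi_A$ be the permutation whose $i$th cycle is $(x_0,x_1,\dots,x_{2h_i})$, where
\begin{equation}\label{eq:mono}
x_0<x_2<\dots<x_{2h_i}\qquad\text{and}\qquad x_1>x_3>\dots>x_{2h_i-1}
\end{equation}
are the positions of $i$ and of $\bar i$ in $A$, respectively. Define $A^*$ by replacing the first $i$ with $\bar i$ for each $i\in[r]$, reversing the word, and then applying the bar involution to every letter. The words $A$ and $A^*$ have the same letters. We identify the $j$th occurrence of a letter in $A$ with its $j$th occurrence in $A^*$. We write $A\preceq A^*$ if, whenever a letter stands to the left of a smaller one in $A$, it does so in $A^*$. This is the usual weak order on words.

\begin{thm}\label{thm:words}
The map $A\mapsto\pi_A$ is a bijection from $\{A\in\mathcal W_\beta\mid A\preceq A^*\}$ to $\Ti_\beta$. Its inverse sends $\sigma$ to the word $\rho(1)\cdots\rho(n)$.
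\end{thm}

\begin{proof}
The permutation $\pi_A$ has shape $\beta$ and label word $A$. Let $\sigma\in\Ti_\beta$ and let $(x_0,\dots,x_{k-1})$ be a cycle of its standard form. Since $\sigma$ reverses the order of any two entries with equal labels, $x_0<x_2$ implies $x_1>x_3$, then $x_2<x_4$, and so on. Thus \eqref{eq:mono} holds, and $\sigma=\pi_A$ for its label word $A\in\mathcal W_\beta$.

For any $A\in\mathcal W_\beta$, the definitions show that the letter in position $a$ of $A$ is identified with the letter in position $n+1-\pi_A(a)$ of $A^*$. So the noninversions of $\pi_A$ are the pairs of letters that appear in different orders in $A$ and $A^*$. Such letters are distinct. Hence $\pi_A$ is tight if and only if $A\preceq A^*$.
\end{proof}

For the tight permutation of Example~\ref{exa:tight} we have $A=1\,2\,1\,\bar2\,\bar1\,2$ and $A^*=\bar2\,1\,2\,\bar1\,2\,1$.

\section{Cardinalities of the equivalence classes}\label{sec:count}

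Theorem~\ref{thm:Kon} gives $|\Sigma_\alpha|=|\Sigma_\lambda|\prod_{i\le\kappa}|\Sigma_{(\alpha_i)}|$, and the last factors are known. So in this section we count tight permutations.

\subsection{Adding a cycle}
Deleting the first cycle of a tight permutation leaves a tight permutation. We determine all ways to reverse this step.

Let $\tau\in\SG_N$ be tight, with $N\ge1$. Put $\tau_t:=w_0\tau$ for even $t$ and $\tau_t:=\tau w_0$ for odd $t$, so that $\tau_{t+1}=w_0\tau_tw_0$. Then
\begin{equation}\label{eq:notboth}
\text{for $0<a<N$, at most one of $\tau_0$ and $\tau_1$ stabilizes $[a]$.}
\end{equation}
Indeed, otherwise $\tau^2=\tau_1\tau_0$ stabilizes $[a]$. Then so does $\tau$, which has odd order. But $\tau([a])=w_0([a])\neq[a]$.

\begin{defi}
A \emph{$\tau$-path} is a tuple $\gamma=(\theta;a_\theta,\dots,a_{\theta+m-1})$ with $\theta\in\{0,1\}$, $m\ge0$ and $a_t\in[N-1]$, such that $\tau_t([a_t])\subseteq[a_{t+1}]$ for $\theta\le t<\theta+m-1$. We put $S_a:=\{t\bmod2\mid a_t=a\}\subseteq\Z/2\Z$ and
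\[
\wt(\gamma):=\prod_{1\le a<N/2}\bigl(1+|S_a\cap(S_{N-a}+1)|\bigr).
\]
\end{defi}

Paths are weakly increasing, and by \eqref{eq:notboth} they take each value at most twice. Define $B(j,\theta):=0$ for $j\le0$, $B(1,\theta):=\theta$, and
\[
B(2h,\theta):=3^{h-1},\qquad B(2h+1,\theta):=2\cdot3^{h-1}\qquad\text{for }h\ge1.
\]

\begin{thm}\label{thm:insert}
Let $k$ be odd. The number of tight $\sigma\in\SG_{k+N}$ whose first cycle has length $k$ and whose restriction to the other cycles is $\tau$ equals
\[
\sum_\gamma\wt(\gamma)\,B(k-m,\theta),
\]
where $\gamma=(\theta;a_\theta,\dots,a_{\theta+m-1})$ runs over all $\tau$-paths.
\end{thm}

\begin{proof}
Write the first cycle as $C=(x_0,\dots,x_{k-1})$, with $x_k=x_0=1$. Let $g_t\in[0,N]$ be the number of entries outside $C$ that are smaller than $x_t$. We say that $x_t$ lies in \emph{gap} $g_t$. Choosing $\sigma$ amounts to choosing the $g_t$ and an order of the entries within each gap. Put $a_t:=g_t$ for even $t$ and $a_t:=N-g_t$ for odd $t$. Then $a_0=0$ and $a_k=N$. The permutation $\sigma$ is tight if and only if
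\begin{enumerate}
\item[(a)] $\tau_t([a_t])\subseteq[a_{t+1}]$ for $t\in[0,k-1]$,
\item[(b)] $x_0<x_2<\dots<x_{k-1}$ and $x_1>x_3>\dots>x_{k-2}>x_0$,
\item[(c)] $x_u<x_t$ implies $x_{u+1}>x_{t+1}$, for odd $u$ and even $t$ in $[0,k-1]$.
\end{enumerate}
Indeed, (a) says that in a noninversion with an entry outside $C$, the entry $x_t$ is the smaller one if $t$ is even and the larger one if $t$ is odd. Condition (b) excludes noninversions within $C$ with equal labels, as in the proof of Theorem~\ref{thm:words}. Condition (c) excludes those with decreasing labels.

Fix a sequence $(a_t)$ satisfying (a). It is weakly increasing, so (b) holds for entries in different gaps. In the situation of (c) we have
\[
g_{u+1}\ge N-g_u\ge N-g_t\ge g_{t+1}.
\]
So (c) is automatic unless $g_u=g_t$, $a_{u+1}=a_u$ and $a_{t+1}=a_t$. Call such a pair $u,t$ \emph{linked}. It ties the order in gap $g_t$ to the order in gap $N-g_t$. Hence we may count the admissible orders separately for each set of gaps $\{a,N-a\}$.

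Let $0<a<N/2$, and define $S_a$ as for paths. The gaps $a$ and $N-a$ each contain at most one entry of even index and at most one of odd index. Gap $a$ contains two entries if and only if $0\in S_a\cap(S_{N-a}+1)$. Gap $N-a$ does so if and only if $1$ lies in this set. If neither or just one of them contains two entries, then no linked pair is involved, and there are $1$ or $2$ admissible orders, respectively.

If both contain two entries, then $a_t=a_{t+1}=a$ and $a_u=a_{u+1}=N-a$ for unique $t$ and $u$. As $\tau_t$ stabilizes $[a]$, its conjugate $\tau_{t+1}$ stabilizes $[N-a]$. So \eqref{eq:notboth} forces $u\not\equiv t\pmod2$. Thus there is exactly one linked pair, and it excludes one of the four orders. The same use of \eqref{eq:notboth} shows that the value $N/2$ is taken at most once. Altogether, the gaps other than $0$ and $N$ contribute the factor $\wt$.

The gaps $0$ and $N$ contain the first $j'\ge1$ entries of $C$, for which $a_t=0$, and the last $j''\ge0$ entries, for which $a_t=N$. The conditions on these entries depend only on $j'$ and $j''$. Let $b(j',j'')$ be the number of admissible orders. Steps that start in $0$ or end in $N$ always satisfy (a). So, after an even shift of indices, the sequence $(a_t)$ is the same as a $\tau$-path together with a pair $(j',j'')$ such that $j'\equiv\theta\pmod2$ and $j'+j''=k-m$. This proves the formula with $B(j,\theta)$ replaced by
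\[
B'(j,\theta):=\sum_{j'\in[j],\ j'\equiv\theta\ (\mathrm{mod}\ 2)}b(j',j-j').
\]

Clearly $B'(j,\theta)=B(j,\theta)$ for $j\le1$. To find the other values, take $k=2h+1\ge3$ and let $\tau$ be the identity of $\SG_2$. There are four paths, given by $m,\theta\in\{0,1\}$, and all have weight $1$. The permutations being counted form $\Sigma_{(k,1,1)}$, so we compare with Theorem~\ref{thm:Kon}(5).

For $m=0$, gap $0$ contains $h+\theta$ entries. So these two paths correspond to $c=h+3$ and $c=h+1$, and $B'(k,\theta)=|\Sigma_{(k)}|$. The two paths with $m=1$ correspond to $c=h+2$. For $\theta=1$ we have $\sigma^{-1}(c)<c<\sigma(c)$, and for $\theta=0$ the reverse inequalities hold. The map $\sigma\mapsto\sigma^{-1}$ preserves $\Sigma_{(k,1,1)}$ and exchanges these two cases. Hence $B'(k-1,\theta)=|\Sigma_{(k)}|/2$. By Theorem~\ref{thm:Kon}(4), $B'=B$.
\end{proof}

\begin{cor}\label{cor:three}
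Let $\lambda$ be a nonempty partition with odd parts and let $k\ge\lambda_1$ be odd. Then
\[
|\Sigma_{(k,\lambda)}|=\sum_{\tau\in\Sigma_\lambda}\ \sum_{\tau\text{-paths }\gamma}\wt(\gamma)\,B(k-m,\theta).
\]
If $k>\lambda_1$, then $|\Sigma_{(k+2,\lambda)}|=3\,|\Sigma_{(k,\lambda)}|$.
\end{cor}

\begin{proof}
The formula follows from Theorems~\ref{thm:classes} and~\ref{thm:insert}. Let $l:=\lambda_1$ and $\tau\in\Sigma_\lambda$. Since $w_0\tau w_0$ also lies in $\Sigma_\lambda$, both $\tau$ and $w_0\tau w_0$ have shape $\lambda$. So $\tau^l$ fixes $1$ and $N$. The product $\tau_{t+l-1}\cdots\tau_t$ equals $w_0\tau^l$ or $\tau^lw_0$ and thus sends $1$ to $N$. Hence every $\tau$-path has $m\le l$. For $k>l$ we get $k-m\ge2$, and $B(j+2,\theta)=3B(j,\theta)$ for $j\ge2$.
\end{proof}

\begin{exa}
For $\tau=(1,2,3)$ we have $\tau_0=s_1$ and $\tau_1=s_2$. The total weights of the paths with $m=0,1,2,3$ are $1,2,3,0$ for $\theta=0$ and $1,2,3,4$ for $\theta=1$. For $\tau=(1,3,2)$ the two lists are exchanged. Therefore $|\Sigma_{(3,3)}|=22$, in agreement with the list at the end of \cite{Kon}, and $|\Sigma_{(5,3)}|=80$.
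\end{exa}

\subsection{A fixed number of odd parts}
We next show that a tight permutation with few cycles can be built from the outside in with bounded memory.

\begin{lem}\label{lem:width}
Let $\sigma\in\SG_n$ be tight with $r$ cycles and let $i\in[0,n]$. Then the sets
\[
L:=\{a\le i\mid\sigma(a)\le n-i\}\qquad\text{and}\qquad H:=\{b>i\mid\sigma(b)>n-i\}
\]
have at most $2r$ elements each.
\end{lem}

\begin{proof}
Both sets have $i-|\{a\le i\mid\sigma(a)>n-i\}|$ elements. Delete from them the last entries of the cycles of the standard form, and call the results $L'$ and $H'$. For $a\in L'$ and $b\in H'$, the pair $(a,b)$ is a noninversion, so $\rho(a)<\rho(b)$. Applying $\sigma$ bars both labels, so $\rho(\sigma(a))>\rho(\sigma(b))$. As $\sigma(a)<\sigma(b)$, tightness gives $\sigma^2(a)>\sigma^2(b)$. Hence $\sigma^2(L')\subseteq[i+1,n]$ or $\sigma^2(H')\subseteq[i]$.

By \eqref{eq:mono}, each cycle $(x_0,x_2,\dots,x_{k-1},x_1,x_3,\dots,x_{k-2})$ of $\sigma^2$ first increases and then decreases. So it leaves $[i]$ at most once and enters it at most once. Thus $|L'|\le r$ or $|H'|\le r$.
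\end{proof}

\begin{thm}\label{thm:rational}
For every $r\ge1$, the series $\sum_\beta|\Ti_\beta|\,z_1^{\beta_1}\cdots z_r^{\beta_r}$, taken over all compositions with $r$ parts, all of them odd, is rational. For a partition $\lambda$, its coefficient at $z_1^{\lambda_1}\cdots z_r^{\lambda_r}$ is $|\Sigma_\lambda|$.
\end{thm}

\begin{proof}
Let $\sigma\in\SG_n$ and let $A=A_1\cdots A_n$ be a word in $\mathcal A_r$. Then $\sigma$ is tight with $r$ cycles and label word $A$ if and only if there are \emph{marked} positions $m_1<\dots<m_r$ such that
\begin{enumerate}
\item[(i)] $m_i$ is the leftmost position carrying $i$ or $\bar i$, and it carries $i$,
\item[(ii)] $A_{\sigma(a)}=A_a$ if $\sigma(a)$ is marked, and $A_{\sigma(a)}=\overline{A_a}$ otherwise,
\item[(iii)] $A_a<A_b$ for every noninversion $(a,b)$.
\end{enumerate}
The conditions are clearly necessary. Conversely, by (ii), $\sigma$ maps the positions of $\bar i$ onto the unmarked positions of $i$. It maps the positions of $i$ onto those of $\bar i$ together with $m_i$. By (iii), both maps are decreasing. So $\sigma=\pi_A$, and it is tight by (iii).

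We construct a nondeterministic finite automaton that reads $A_{\xi_1}A_{\xi_2}\cdots A_{\xi_n}$ and accepts exactly when such $\sigma$ and $m_i$ exist. The positions read so far form a low and a high interval, with the unread positions between them. The automaton guesses the marks and the arrows $a\to\sigma(a)$. The \emph{letter} of an arrow is that of its tail; by (ii) it is known as soon as either end has been read. An arrow is \emph{open} if exactly one end has been read, and \emph{closed} if both have.

Suppose $\sigma$ is tight and $2i$ letters have been read. Lemma~\ref{lem:width}, applied to $i$ and $n-i$, shows that at most $4r$ arrows leave the set of read positions. Equally many enter it. So at most $8r+2$ arrows are ever open, and we let the automaton reject if there are more. Its state records
\begin{itemize}
\item which of the two intervals is extended next,
\item the open arrows, with their letters, their directions, and the interval and relative order of their read ends,
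\item the largest letter of a closed arrow with both ends low, and the smallest letter of a closed arrow with both ends high,
\item for each interval, the marks used and the left-to-right order of the first occurrences of the marked and unmarked letters.
\end{itemize}
There are finitely many states.

At a new position, the automaton guesses for the incoming and the outgoing arrow whether it is new or which open arrow it closes; it may also guess a loop. When an arrow is closed, the automaton checks (ii) for it. It checks (iii) against all arrows that are open or are closed in the same step, since for these the order of the tails and the order of the heads are known. An arrow with both ends still unread forms a noninversion with a closed arrow if and only if the latter has both ends in the same interval. These pairs are checked, when the new arrow appears, by means of the two recorded extreme letters. The automaton accepts if no arrow is open at the end and (i) holds.

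By Theorem~\ref{thm:words}, the tight permutations with $r$ cycles are thus in bijection with a regular language. Give the letters $i$ and $\bar i$ the weight $z_i$ and apply the transfer-matrix method \cite[Section 4.7]{Sta} to an equivalent deterministic automaton. The last statement is Theorem~\ref{thm:classes}.
\end{proof}

\subsection{Two odd parts}
For $r=2$ a small transfer matrix suffices. Define polynomials $U^{(h)}_{pq}$ and $V^{(h)}_{pq}$ in $z$ as follows. Let $U^{(1)}_{pq}$ be $1$ if $p+q$ is odd and $0$ otherwise. With the superscript $(h)$ omitted, put
\begin{equation}\label{eq:V}
\begin{aligned}
V_{00}&=U_{00}+2zU_{01}+z^2U_{11}+2z^2U_{02}+4z^3U_{12}+3z^4U_{22},\\
V_{01}&=U_{01}+zU_{11}+zU_{02}+3z^2U_{12}+2z^3U_{22},\\
V_{11}&=U_{11}+2zU_{12}+z^2U_{22},\\
V_{02}&=U_{02}+zU_{12}+z^2U_{22},\\
V_{12}&=U_{12}+zU_{22},
\end{aligned}
\end{equation}
and
\begin{equation}\label{eq:U}
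\begin{aligned}
U^{(h+1)}_{00}&=2V_{00}+V_{11},&U^{(h+1)}_{01}&=3V_{01},\\
U^{(h+1)}_{11}&=V_{00}+2V_{11},&U^{(h+1)}_{02}&=V_{00}+V_{11}+V_{02},\\
U^{(h+1)}_{12}&=2V_{01}+V_{12},&U^{(h+1)}_{22}&=V_{11}+2V_{02}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem:transfer}
For $l=2h+1\ge3$ we have
\[
\sum_{k\text{ odd}}|\Ti_{(k,l)}|\,z^k=\frac{P_h(z)}{1-3z^2},\qquad P_h:=2z^2\bigl(V^{(h)}_{00}+V^{(h)}_{11}\bigr)+2(z+z^3)V^{(h)}_{01}.
\]
\end{lem}

\begin{proof}
We evaluate the sum of Theorem~\ref{thm:insert} over all $\tau\in\Sigma_{(l)}$, so $N=l$.

\emph{Encoding $\tau$.} We have $\ell(\tau_0)=\ninv(\tau)=h$. By \eqref{eq:notboth}, a reduced word of $\tau_0$ contains $s_a$ or $s_{l-a}$ for each $a\in[h]$. So it consists of exactly one reflection from each of these pairs. Let $c_a\in\Z/2\Z$ be such that $s_a$ occurs in $\tau_{c_a}$. Then $c_{l-a}=c_a+1$. For $a\in[h-1]$, put $\varepsilon_a:=1$ if $c_a\ne c_{a+1}$. Otherwise put $\varepsilon_a:=0$ if $s_a$ is applied before $s_{a+1}$ in $\tau_{c_a}$, and $\varepsilon_a:=2$ if it is applied after. The data $(c_1,\varepsilon_1,\dots,\varepsilon_{h-1})$ determine $\tau$. As $|\Sigma_{(l)}|=2\cdot3^{h-1}$, all possible data occur. Since $\tau_t$ is a product of distinct simple reflections, we have for $1\le a\le b<l$
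\begin{equation}\label{eq:block}
\tau_t([a])\not\subseteq[b]\iff s_a,\dots,s_b\text{ occur in $\tau_t$ and are applied in this order.}
\end{equation}

\emph{The lower half of a path.} Extend a path $\gamma$ by $a_{\theta-1}=0$ and $a_{\theta+m}=l$. For $a\in[h]$, let $t$ be the last index with $a_t<a$. Put $p_a:=2$ if $\tau_t([a_t])\not\subseteq[a]$. Otherwise let $p_a\in\{0,1\}$ be the residue of $t-c_a$. By \eqref{eq:block}, $p_a\equiv t-c_a\pmod2$ in both cases. In particular, $p_1\in\{0,1\}$ is the residue of $\theta-1-c_1$.

The path may take the value $a$ at index $t+1$ exactly when $p_a\ne2$. It may take it again at index $t+2$ exactly when $p_a=0$. So $p'_a:=p_a+|S_a|$ can be any number in $[p_a,2]$, and
\[
S_a=\{c_a+i\mid p_a<i\le p'_a\}.
\]
If $t'$ is the last index with $a_{t'}\le a$, then $p'_a\equiv t'-c_a$, and $p'_a=2$ if and only if $\tau_{t'}([a_{t'}])\not\subseteq[a]$. Hence \eqref{eq:block} gives, for $a<h$,
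\begin{equation}\label{eq:rule}
p_{a+1}=\begin{cases}2&\text{if $p'_a=2$ and $\varepsilon_a=0$,}\\(p'_a+\varepsilon_a)\bmod2&\text{otherwise.}\end{cases}
\end{equation}

\emph{The upper half.} We have $(\tau^{-1})_t=\tau_{t+1}^{-1}$. So the sequence $t\mapsto l-a_{1-t}$ is, up to an even shift of indices, a $\tau^{-1}$-path. The data of $\tau^{-1}$ are $c_a+1$ and $2-\varepsilon_a$. Let $q_a,q'_a$ be the numbers attached to the lower half of this path. They obey \eqref{eq:rule} with $2-\varepsilon_a$ in place of $\varepsilon_a$, and
\[
S_{l-a}+1=\{c_a+1+i\mid q_a<i\le q'_a\}.
\]

\emph{Joining the halves.} The step from $[0,h]$ to $[h+1,l]$ is always allowed, by \eqref{eq:block} and $c_{h+1}\ne c_h$. If it starts at index $t$, then $p'_h\equiv t-c_h$ and $q'_h\equiv-t-c_h-1$. So two halves fit together if and only if $p'_h+q'_h$ is odd.

We conclude that the pairs $(\tau,\gamma)$ correspond bijectively to the following choices: $c_1$, then $p_1,q_1\in\{0,1\}$, then successively $(p'_1,q'_1),\varepsilon_1,(p'_2,q'_2),\dots,(p'_h,q'_h)$, subject to $p'_h+q'_h$ being odd. The value $a$ contributes
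\[
\bigl(1+|S_a\cap(S_{l-a}+1)|\bigr)\,z^{p'_a-p_a+q'_a-q_a}
\]
to $\wt(\gamma)z^m$. For $a=h+1-i$, consider the total contribution of all choices following $(p_a,q_a)=(p,q)$, and that of all choices following $(p'_a,q'_a)=(p,q)$. Both are symmetric in $p$ and $q$. They equal $V^{(i)}_{pq}$ and $U^{(i)}_{pq}$, respectively, because listing the choices of $(p'_a,q'_a)$ gives \eqref{eq:V} and listing those of $\varepsilon_a$ gives \eqref{eq:U}.

Finally, \eqref{eq:rule} shows that $m+p_1+q_1\equiv p'_h+q'_h$ is odd, so $k-m\equiv p_1+q_1\pmod2$. For fixed $p_1$, the two values of $c_1$ give the two values of $\theta$. The sum of $(B(j,0)+B(j,1))z^j$ is $2z^2/(1-3z^2)$ over even $j$ and $(z+z^3)/(1-3z^2)$ over odd $j$. This yields the claim.
\end{proof}

\begin{thm}\label{thm:two}
Define $u_h$ and $v_h$ for $h\ge1$ by
\begin{gather*}
(u_1,\dots,u_5)=(80,\ 2156,\ 57700,\ 1545100,\ 41390060),\\
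u_{h+5}=39u_{h+4}-382u_{h+3}+1578u_{h+2}-2943u_{h+1}+2187u_h,\\
(v_1,v_2)=(14,\ 164),\qquad v_{h+2}=12v_{h+1}-4v_h.
\end{gather*}
Let $l=2h+1\ge3$ and let $k>l$ be odd. Then
\[
|\Sigma_{(k,l)}|=3^{(k-l-2)/2}\,u_h\qquad\text{and}\qquad|\Sigma_{(l,l)}|=\frac{u_h-v_h}3.
\]
\end{thm}

\begin{proof}
By induction, $V_{00},V_{01},V_{11},V_{02},V_{12}$ have degrees at most $2h+1$, $2h$, $2h-1$, $2h-1$ and $2h-2$. So $\deg P_h\le l+2$. By Lemma~\ref{lem:transfer}, the two formulas hold if we take for $u_h$ the number $3^{(l+2)/2}P_h(3^{-1/2})$ and for $v_h$ the coefficient of $z^{l+2}$ in $P_h$. It remains to identify these sequences.

Put $z=3^{-1/2}$ and $Y_h:=3^h(V_{00}/z,\,V_{01},\,V_{11}/z,\,V_{02}/z,\,V_{12})^{\mathsf T}$. Then $u_h=(2,8,2,0,0)\,Y_h$, and \eqref{eq:V} and \eqref{eq:U} become
\[
Y_1=\begin{pmatrix}10\\6\\6\\3\\3\end{pmatrix},\qquad
Y_{h+1}=\begin{pmatrix}9&26&8&4&4\\2&15&11/3&7/3&3\\3&12&7&2&6\\3&6&4&5&3\\0&6&1&2&3\end{pmatrix}Y_h.
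\]
This gives the initial values. The recurrence follows because the characteristic polynomial of the matrix is $t^5-39t^4+382t^3-1578t^2+2943t-2187$.

Let $\mathsf a,\mathsf b,\mathsf c,\mathsf d$ be the coefficients of $V_{00},V_{01},V_{11},V_{02}$ in the degrees listed above. For $h=1$ they are $4,3,2,1$. Induction shows that $\mathsf c+2\mathsf d=\mathsf a$ for all $h$, and that $(\mathsf a,\mathsf b)$ turns into $(6\mathsf a+8\mathsf b,\,4\mathsf a+6\mathsf b)$ when $h$ increases by one. This linear map has trace $12$ and determinant $4$, and $v_h=2\mathsf a+2\mathsf b$.
\end{proof}

For instance, $|\Sigma_{(5,5)}|=664$, $|\Sigma_{(7,5)}|=2156$ and $|\Sigma_{(7,7)}|=18596$.

\section{The basis of the center}\label{sec:basis}

We now decide which $T_x$ occur in $T_{\le\Sigma_\alpha}$. The criterion does not require a search through $\Sigma_\alpha$.

\subsection{Invariants of a permutation}

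\begin{defi}
For $x\in\SG_n$ and $i,j\in[0,n]$ put
\[
E_x(i,j):=|\{a\le i\mid x(a)\le j\}|+|\{a>i\mid x(a)>j\}|.
\]
For odd $d\ge1$ put
\[
\mu_d(x):=\min_{g_0,\dots,g_{d-1}\in[0,n]}\bigl(E_x(g_0,g_1)+E_x(g_1,g_2)+\dots+E_x(g_{d-1},g_0)\bigr).
\]
Let $\Cut(x)$ be the set of integers $a$ with $1\le a\le n/2$ such that $x$ interchanges $[a]$ and $[n-a+1,n]$. For $\alpha\vDash_e n$ put
\[
\mu_d(\alpha):=\sum_{i=1}^r\min(d,\lambda_i),\qquad\Cut(\alpha):=\Bigl\{\tfrac12(\alpha_1+\dots+\alpha_i)\Bigm|i\in[\kappa]\Bigr\}.
\]
\end{defi}

If a new $d$-cycle is inserted into the gaps $g_0,\dots,g_{d-1}$ of $x$, the sum in the definition of $\mu_d(x)$ counts its noninversions with the old entries. Write $\otimes$ for the min-plus product of matrices, $(F\otimes G)(i,k)=\min_j(F(i,j)+G(j,k))$. Then $\mu_d(x)$ is the min-plus trace, that is, the least diagonal entry, of the $d$th power of $E_x$. So all $\mu_d(x)$ with $d\le n$ can be computed with $O(n^4)$ operations.

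The condition $a\in\Cut(x)$ says that $E_x(a,n-a)=E_x(n-a,a)=0$. Moreover, $E_x(i,j)=n-i-j+2|x([i])\cap[j]|$. So \eqref{eq:bruhat} gives
\begin{equation}\label{eq:monotone}
x\le w\quad\Longrightarrow\quad\Cut(x)\subseteq\Cut(w)\ \text{ and }\ \mu_d(x)\ge\mu_d(w).
\end{equation}

Call a function $f$ on $\SG_n$, with values in any set, \emph{invariant} if
\[
f(\min(x,sx))=f(\min(x,xs))
\]
for all $x\in\SG_n$ and all simple reflections $s$. The minima are taken in Bruhat order.

\begin{lem}\label{lem:central}\hfil
\begin{enumerate}
\item For $f\colon\SG_n\to\K$, the element $\sum_xf(x)T_x$ is central if and only if $f$ is invariant.
\item An invariant function is constant on each $\Sigma_\alpha$.
\item An invariant function $\SG_n\to\K$ is determined by its values at the $\sigma_\beta$ with $\beta\vDash_e n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Call the element $Z$. The coefficient of $T_x$ is $f(\min(x,sx))-f(x)$ in $T_sZ$ and $f(\min(x,xs))-f(x)$ in $ZT_s$.

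(2) Suppose that $\ell(sws)=\ell(w)$ and $sws\ne w$. By \cite[Section 7.2]{Hum}, one of $sw$ and $ws$ is longer than $w$. Call it $x$. Then $\{sx,xs\}=\{w,sws\}$, and both elements are shorter than $x$. So $f(w)=f(sws)$.

(3) If $T_{\sigma_\beta}$ occurs in $T_{\le\Sigma_\alpha}$, then $\beta=\alpha$ or $\ell(\sigma_\beta)<\ell(\sigma_\alpha)$. So the matrix of these coefficients is unitriangular when the compositions are ordered by $\ell(\sigma_\alpha)$. Now use (1) and Theorem~\ref{thm:He}.
\end{proof}

\begin{lem}\label{lem:inv}
The functions $\Cut$ and $\mu_d$ are invariant.
\end{lem}

\begin{proof}
Let $s=s_p$ and $x':=\min(x,xs)$. The matrices $E_x$ and $E_{x'}$ agree outside row $p$. The difference $E_x(i,j)-E_x(i-1,j)$ is $1$ if $x(i)\le j$ and $-1$ otherwise. For $x'$ we have $x'(p)<x'(p+1)$, so a difference $-1$ at $i=p$ cannot be followed by a difference $1$. Hence
\[
E_{x'}(p,j)=1+\min\bigl(E_x(p-1,j),E_x(p+1,j)\bigr).
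\]
Let $Q$ be the symmetric matrix with $Q(i,i')=|i-i'|$, except that $Q(p,p)=2$. Since vertically adjacent entries of $E_x$ differ by one, we obtain $E_{x'}=Q\otimes E_x$. As $E_{x^{-1}}$ is the transpose of $E_x$, also $E_{\min(x,sx)}=E_x\otimes Q$. The min-plus trace is unchanged by cyclic rotation of the factors. So $\mu_d$ is invariant.

Row $p$ of $E_{x'}$ contains no zero. Hence $\Cut(x')=\Cut(x)\setminus\{p,n-p\}$. By transposition, the same is true for $\min(x,sx)$.
\end{proof}

\begin{lem}\label{lem:values}
For $\alpha\vDash_e n$ and $w\in\Sigma_\alpha$ we have $\Cut(w)=\Cut(\alpha)$ and $\mu_d(w)=\mu_d(\alpha)$ for all odd $d$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:central} and~\ref{lem:inv}, we may use any convenient element of $\Sigma_\alpha$. If $a\in\Cut(\sigma_\alpha)$, then $\{\xi_1,\dots,\xi_{2a}\}$ is a union of even cycles of $\sigma_\alpha$, so $a\in\Cut(\alpha)$. The reverse inclusion is clear.

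For the lower bound on $\mu_d(w)$, let $g_t\in[0,n]$ for $t\in\Z/d\Z$ and put $z_t:=g_t+\frac12$. The sum $\sum_tE_w(g_t,g_{t+1})$ counts the pairs $(t,a)$ with $(a-z_t)(w(a)-z_{t+1})>0$. Let $C$ be an odd cycle of $w$. We may assume that $z_0$ is the smallest $z_t$.

If $z_0<\min C$, apply Lemma~\ref{lem:sign} with $k=d$ to the sequences $z_t$ and $w^t(y)$, for each $y\in C$. This gives $|C|$ distinct pairs with $a\in C$. Otherwise apply it with $k=|C|$ to $w^t(\min C)$ and $z_{t+u}$, for each $u\in\Z/d\Z$. This gives $d$ distinct pairs with $a\in C$. Summing over $C$ yields $\mu_d(w)\ge\mu_d(\alpha)$.

For the upper bound, insert a part $d$ into $\alpha$ so as to get $\alpha'\vDash_e n+d$. Take $w'\in\Sigma_{\alpha'}$ and delete a cycle of length $d$. By Theorem~\ref{thm:classes}, the remaining permutation $w$ lies in $\Sigma_\alpha$. By Corollary~\ref{cor:pairs}, the deleted cycle formed exactly $\mu_d(\alpha)$ noninversions with the other entries. Hence $\mu_d(w)\le\mu_d(\alpha)$.
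\end{proof}

\subsection{The order ideals}
The last ingredient is a comparison of elements in stair form.

\begin{lem}\label{lem:stair}
Let $\alpha,\beta\vDash_e n$. If $\Cut(\beta)\subseteq\Cut(\alpha)$ and $\mu_d(\beta)\ge\mu_d(\alpha)$ for all odd $d\le n$, then $\sigma_\beta\le\sigma_\alpha$.
\end{lem}

\begin{proof}
For $p\in[0,r]$ put $D_p:=n-\sum_{i>p}\lambda_i$. The $p$th odd cycle of $\sigma_\alpha$ consists of the $\xi_q$ with $D_{p-1}<q\le D_p$, and $D_p\equiv p\pmod2$. Let $\lambda',r',D'_p$ be the corresponding data for $\beta$. The case $d=1$ gives $r'\ge r$. For $p<r$ and $d=\lambda_{p+1}$ we have
\[
pd+\sum_{i>p}\lambda_i=\mu_d(\alpha)\le\mu_d(\beta)\le pd+\sum_{i>p}\lambda'_i.
\]
Since $D_r=n$, it follows that $D'_p\le D_p$ for all $p\in[0,r]$.

For $u\in[n]$, let $L_u$ and $H_u$ be the sets of all $\xi_q$ with $q\le u$ and $q$ odd or even, respectively. The permutation $\sigma_\alpha$ sends $\xi_q$ to $\xi_{q+1}$, except that it sends the last entry of each block to the first. Let $u,v\in[n]$ and $y:=\min(u,v-1)$. With $p$ running over $[r]$, we obtain
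\begin{align*}
|\sigma_\alpha(L_u)\cap L_v|&=|\{p\text{ odd}\mid D_p\le u,\ D_{p-1}<v\}|,\\
|\sigma_\alpha(H_u)\cap H_v|&=|\{p\text{ even}\mid D_p\le u,\ D_{p-1}<v\}|,\\
|\sigma_\alpha(L_u)\cap H_v|&=\lceil y/2\rceil-|\{p\text{ odd}\mid D_p\le y\}|,\\
|\sigma_\alpha(H_u)\cap L_v|&=\lfloor y/2\rfloor-|\{p\text{ even}\mid D_p\le y\}|+\chi.
\end{align*}
Here $\chi=1$ if $v\le2a\le u$ for some $a\in\Cut(\alpha)$, and $\chi=0$ otherwise. To see the last formula, note that an even block ending at an index at most $y$ replaces one contributing arrow by another. The only further contribution comes from the block containing $\xi_v$, if it is even and ends at an index at most $u$.

When $\alpha$ is replaced by $\beta$, the first two numbers can only increase and the last two can only decrease. Every interval $[i]$ with $0<i<n$ is some $L_u$ or the complement of some $H_u$. Hence $|\sigma_\beta([i])\cap[j]|\ge|\sigma_\alpha([i])\cap[j]|$ for all $i,j$, and \eqref{eq:bruhat} applies.
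\end{proof}

\begin{thm}\label{thm:ideal}
Let $\alpha\vDash_e n$. Then $T_{\le\Sigma_\alpha}$ is the sum of all $T_x$ such that
\[
\Cut(x)\subseteq\Cut(\alpha)\qquad\text{and}\qquad\mu_d(x)\ge\mu_d(\alpha)\ \text{ for all odd }d\le n.
\]
\end{thm}

\begin{proof}
Let $I$ be the order ideal generated by $\Sigma_\alpha$, and let $J$ be the set of all $x$ that satisfy the conditions. By \eqref{eq:monotone} and Lemma~\ref{lem:values}, $I\subseteq J$. If $\sigma_\beta\in J$ with $\beta\vDash_e n$, then Lemmas~\ref{lem:values} and~\ref{lem:stair} give $\sigma_\beta\le\sigma_\alpha$, so $\sigma_\beta\in I$. Thus the indicator functions of $I$ and $J$ agree at all $\sigma_\beta$.

The indicator function of $I$ is invariant by Theorem~\ref{thm:He} and Lemma~\ref{lem:central}(1). That of $J$ is invariant by Lemma~\ref{lem:inv}. So $I=J$ by Lemma~\ref{lem:central}(3).
\end{proof}

The same invariants yield an analogue of the cycle type and of the class sums. That such a partition of the group exists follows from He's work on the twisted cocenter \cite{He}. The new point is its explicit form.

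\begin{cor}\label{cor:classsums}\hfil
\begin{enumerate}
\item For every $x\in\SG_n$ there is a unique $\alpha\vDash_e n$, denoted by $\cl(x)$, with $\Cut(x)=\Cut(\alpha)$ and $\mu_d(x)=\mu_d(\alpha)$ for all odd $d$. It has $\mu_1(x)$ odd parts. For odd $d\ge3$, exactly $(\mu_d(x)-\mu_{d-2}(x))/2$ of them are at least $d$.
\item The sums $\sum_{\cl(x)=\alpha}T_x$ for $\alpha\vDash_e n$ form a basis of $Z(\He)$.
\item The class $\Sigma_\alpha$ is the set of Bruhat-maximal elements of $\cl^{-1}(\alpha)$.
\item For $\alpha,\beta\vDash_e n$, the class $\Sigma_\beta$ lies in the ideal generated by $\Sigma_\alpha$ if and only if $\sigma_\beta\le\sigma_\alpha$. This holds if and only if $\Cut(\beta)\subseteq\Cut(\alpha)$ and $\mu_d(\beta)\ge\mu_d(\alpha)$ for all odd $d\le n$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) The set of all $x$ for which no such $\alpha$ exists has an invariant indicator function, which vanishes at all $\sigma_\beta$. So this set is empty. The even parts of $\alpha$ can be read from $\Cut(\alpha)$, and the odd parts can be read from the $\mu_d(\alpha)$ as stated.

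(2) The sums are central by Lemma~\ref{lem:inv}. They are nonzero with disjoint supports, and their number is $\dim Z(\He)$.

(3) The set $\cl^{-1}(\alpha)$ contains $\Sigma_\alpha$ by Lemma~\ref{lem:values}, and it lies in the ideal generated by $\Sigma_\alpha$ by Theorem~\ref{thm:ideal}. All elements of $\Sigma_\alpha$ have the same length.

(4) Combine Theorem~\ref{thm:ideal} with \eqref{eq:monotone} and Lemmas~\ref{lem:values} and~\ref{lem:stair}.
\end{proof}

\begin{exa}
Let $n=4$ and use one-line notation. The fibers of $\cl$ over $(2,2)$, $(2,1,1)$, $(4)$ and $(1,1,1,1)$ are $\{4321\}$, $\{4231\}$, $\{3412,3421,4312\}$ and $\{1234\}$. The other $18$ permutations form the fiber over $(3,1)$. For instance, $x=2134$ has $\Cut(x)=\emptyset$, $\mu_1(x)=2$ and $\mu_3(x)=4$.
\end{exa}

\begin{rem}
Theorems~\ref{thm:classes} and~\ref{thm:ideal} describe the classes and the basis for all maximal compositions. The enumeration is less explicit. For three or more odd parts we have the sum of Corollary~\ref{cor:three} and the rational series of Theorem~\ref{thm:rational}, but no closed formula. Theorem~\ref{thm:two} suggests that the product formulas known for hooks have no direct analogue. We have not determined the structure constants of $Z(\He)$ in either basis.
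\end{rem}

\end{document}
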